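\documentclass[a4paper]{amsart}
\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}{|\!|\!|}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\av}[1]{\langle #1 \rangle}

\title[Variance decay without moment assumptions]{Variance decay for the environment viewed by the particle without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random walk on $\Z^d$, $d\ge 2$, among i.i.d.\ positive conductances, with no ellipticity or moment assumption. We bound the variance of functionals of the environment viewed by the particle by an explicit function of the lower tail of the conductances. The decay is diffusive for all bounded local functionals if and only if $\P[\omega_e\le\eps]=O(\eps^{1/4})$. We also give an expansion with two explicit terms, one Gaussian and one due to walks that have not yet jumped. The proof combines a Poincar\'e inequality that accounts for traps with an estimate of the current through a resampled edge.

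\bigskip
\noindent\textsc{R\'esum\'e.} Pour des conductances i.i.d.\ strictement positives de loi quelconque sur $\Z^d$, $d\ge2$, nous estimons la variance des fonctionnelles de l'environnement vu par la particule et en donnons un d\'eveloppement \`a deux termes. La d\'ecroissance est diffusive si et seulement si $\P[\omega_e\le\eps]=O(\eps^{1/4})$.
\end{abstract}

\maketitle

\section{Introduction}

Seen from far away, a random walk in a disordered medium often looks like a Brownian motion, because it samples the medium in a representative way. The precise form of this idea is the ergodicity of the environment viewed by the particle, on which the invariance principles of \cite{KV,DFGW} rest. To turn such limit theorems into estimates, one needs to know how fast this process relaxes.

For the random walk among random conductances, the question was taken up by Mourrat \cite{Mo}. For i.i.d.\ conductances bounded away from zero, he proved that the variance of a bounded local functional decays at least as $\ln(t)/t$ if $d=2$, and as $t^{-\max(1,d/2-2)}$ if $d\ge3$. The expected rate $t^{-d/2}$ has since been reached under further hypotheses. Gloria, Neukamm and Otto \cite{GNO} treated uniformly elliptic conductances, and found the faster rate $t^{-d/2-1}$ for functionals in divergence form. De Buyer and Mourrat \cite{dBM} obtained the rate $t^{-d/2}$ for $d\ge3$ and conductances that are bounded away from zero and have a second moment. They expressed the belief that the second moment is not needed.

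Giunti and Mourrat \cite{GM} obtained the same rate, for all moments of the functional, when $d\ge3$ and the conductances are bounded from above. In the i.i.d.\ case, they require all negative moments of the conductances to be finite. When both small and large conductances are allowed, Andres and Neukamm \cite{AN} proved a nearly optimal decay for functionals in divergence form, for $d\ge 3$ and under high enough positive and negative moments. Such moments are also assumed in the recent corrector bounds of Gloria and Qi \cite{GQ}.

The invariance principle, by contrast, holds for i.i.d.\ positive conductances with an arbitrary law \cite{ABDH}. Our purpose is to determine the variance decay in the same generality. Small conductances have to play a role, since they can slow down the decay of the averaged return probability \cite{FM}. When $\P[\omega_e\le\eps]$ behaves as $\eps^\gamma$, the value $\gamma=1/4$ is known to be critical for the local limit theorem \cite{BKM} and for the localization of the principal Dirichlet eigenvector \cite{Fl}. We will see that it is critical here as well, and that large conductances never affect the rate.

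Let us describe the model. Let $\mathbb{B}^d$ be the set of nearest-neighbour edges of $\Z^d$, and $\Omega=(0,\infty)^{\mathbb{B}^d}$. Under $\P$, the coordinates of $\omega\in\Omega$ are i.i.d. Given $\omega$, the walk $(X_t)$ has generator
$$
\L h(x)=\sum_{y\sim x}\omega_{x,y}\,(h(y)-h(x)).
$$
Its law starting from $x$ is $\mathbf{P}^\omega_x$, with expectation $\mathbf{E}^\omega_x$. For almost every $\omega$ it does not explode, because large conductances do not percolate (see \cite[Section 1]{Mo}). With $(\theta_x\omega)_{y,z}=\omega_{x+y,x+z}$, the environment viewed by the particle is $\theta_{X_t}\omega$. It is reversible with respect to $\P$. For a centred $f:\Omega\to\R$, we study the variance of
$$
f_t(\omega)=\mathbf{E}^\omega_0[f(\theta_{X_t}\omega)].
$$

Two mechanisms keep $f_t$ away from zero. A diffusing walk averages $f$ over about $t^{d/2}$ sites, which leaves a variance of order $t^{-d/2}$. If instead the $2d$ conductances at the origin are smaller than $1/t$, the walk has a good chance of not moving at all. Our results say that these two mechanisms account for the leading order.

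The proofs in \cite{GNO,dBM,GM,AN} rely on diffusive bounds for the heat kernel, and these fail near traps. We avoid them by returning to the scheme of \cite{Mo}, in which $f_t$ is compared with its average over a box. As in \cite{JLQY}, the side of the box is a small multiple of $\sqrt t$. We estimate the variance of the average with the Efron--Stein inequality, Duhamel's formula and a self-improving bound, a combination that we borrow from \cite{GNO,dBM}.

The degeneracy is handled by two further ingredients. The first is a Poincar\'e inequality whose error term is of the order of the probability of a one-site trap. The second is a bound on the current through an edge that involves no large conductance. Dimension $2$ is critical for this argument, and there we gain a small power of $t$ by a planar version of hole filling \cite{Wi}.

\section{Statement of the main results}

Throughout, $d\ge2$, and nothing is assumed about the common law of the conductances on $(0,\infty)$. Let $\Phi(\eps)=\P[\omega_e\le\eps]$. Let $p_\omega(x)=\sum_{y\sim x}\omega_{x,y}$ be the jump rate at $x$, and $p=p_\omega(0)$. For $t>0$, set
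$$
M(t)=1+\sup_{0<s\le t}s^{d/2}\,\Phi(1/s)^{2d},\qquad \Psi(t)=\frac{M(t)}{t^{d/2}}.
$$
If $\Phi(\eps)=O(\eps^\gamma)$, then $\Psi(t)=O(t^{-\min(d/2,\,2d\gamma)})$ as $t\to\infty$. In all cases $\Psi(t)\to0$, since $\Psi(t)\le t^{-d/2}M(s)+\Phi(1/s)^{2d}$ for every $s\le t$. For $a\ge1$,
\begin{equation}\label{Psi}
\Phi(a/t)^{2d}\le a^{d/2}\Psi(t),\qquad \Psi(t/a)\le a^{d/2}\Psi(t).
\end{equation}

We use the class of functionals of \cite[Theorem 2.3]{Mo}. Let $|\nabla f|(e)$ be the supremum of $|f(\omega)-f(\omega')|$ over pairs in the support of $\P$ that agree off the edge $e$, and let
$$
\tri f\tri=\sum_{e\in\mathbb{B}^d}|\nabla f|(e),\qquad \rN(f)=\tri f\tri^2+\|f\|_\infty^2 .
$$
We call $f$ \emph{admissible} if $\rN(f)<\infty$ and $\E[f]=0$. Every bounded, centred, local function is admissible.

\begin{thm}\label{t:bound}
There exists $C$, depending only on $d$ and on the law of the conductances, such that for every admissible $f$ and every $t>0$,
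$$
\E[f_t^2]\le C\,\rN(f)\,\Psi(t).
$$
\end{thm}

Under the hypothesis $\omega_e\ge1$ of \cite{Mo}, we have $M\le2$. The theorem then gives the rate $t^{-d/2}$ in every dimension $d\ge2$, with no logarithm and no moment condition. For general laws it is sharp in the following sense.

\begin{cor}\label{c:sharp}
\begin{enumerate}
\item There exist a local admissible $f$ and $C$ such that for all $t>0$,
$$
C^{-1}M(t)\le 1+\sup_{s\le t}s^{d/2}\,\E[f_s^2]\le C M(t).
$$
\item Let $0<\beta\le d/2$. One has $\E[f_t^2]=O(t^{-\beta})$ for every admissible $f$ if and only if $\Phi(\eps)=O(\eps^{\beta/(2d)})$ as $\eps\to0$. In particular, the decay is diffusive if and only if $\Phi(\eps)=O(\eps^{1/4})$.
\end{enumerate}
\end{cor}

Our second theorem identifies the leading terms. By \cite[Theorem 1.1]{ABDH}, there is a deterministic $\sigma>0$ such that for almost every $\omega$, the process $(\eps X_{t/\eps^2})_{t\ge0}$ converges in law under $\mathbf{P}^\omega_0$ to a Brownian motion with covariance $\sigma^2\mathrm{Id}$. Let
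$$
G_t(x)=\frac{e^{-x\cdot x/(2\sigma^2t)}}{(2\pi\sigma^2t)^{d/2}},\qquad
\bar f_t(\omega)=\sum_{x\in\Z^d}G_t(x)f(\theta_x\omega),\qquad
\chi(f)=\sum_{x\in\Z^d}\E[f(\omega)f(\theta_x\omega)].
$$

\begin{thm}\label{t:exp}
For every admissible $f$, as $t\to\infty$,
\begin{equation}\label{exp1}
\E\big[(f_t-\bar f_t-e^{-tp}f)^2\big]=o(\Psi(t)),
\end{equation}
and
\begin{equation}\label{exp2}
\E[f_t^2]=\frac{\chi(f)}{(4\pi\sigma^2t)^{d/2}}+\E\big[f^2e^{-2tp}\big]+o(\Psi(t)).
\end{equation}
In particular, if $\Phi(\eps)=o(\eps^{1/4})$, then $t^{d/2}\,\E[f_t^2]\to\chi(f)\,(4\pi\sigma^2)^{-d/2}$.
\end{thm}

For instance, suppose that $\Phi(\eps)\sim c\,\eps^\gamma$ and that $f$ does not depend on the edges at the origin. The second term in \eqref{exp2} is then equivalent to $\E[f^2]\,(c\,\Gamma(1+\gamma))^{2d}(2t)^{-2d\gamma}$. The first term dominates if $\gamma>1/4$, the second if $\gamma<1/4$, and both contribute if $\gamma=1/4$. An exact constant analogous to the first term was found for non-gradient exclusion processes by Gu and Yang \cite{GY}.

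\medskip
\noindent\textbf{Remarks.} In their more restrictive settings, the works quoted above contain conclusions that we do not recover. These are unbounded local $f\in L^2(\P)$ in \cite{dBM}, and higher moments and faster rates for functionals in divergence form in \cite{GNO,GM,AN}. Also, if $\Phi$ is very irregular, $\Psi(t)$ may be much larger than $t^{-d/2}+\Phi(1/t)^{2d}$ at some times. We do not claim that the bound is attained at those times.

\medskip
Section~\ref{s:poinc} proves the Poincar\'e inequality, and Section~\ref{s:local} gives the local estimates around an edge. They are combined in Section~\ref{s:resample} to prove Theorem~\ref{t:bound} and Corollary~\ref{c:sharp}. Theorem~\ref{t:exp} is proved in Section~\ref{s:exp}, which is the only place where the invariance principle is used.

\medskip
\noindent\textbf{Notation and standard facts.}
Distances and diameters in $\Z^d$ refer to the supremum norm. We write $B_n=\{-n,\dots,n\}^d$, and $\partial B_n$ for its inner boundary. The norms of $L^r(\P)$ and $\ell^r(\Z^d)$ are $\|\cdot\|_r$ and $|\cdot|_r$. For $h:\Z^d\to\R$ and an edge $b=\{x,y\}$, let $|\nabla_bh|=|h(x)-h(y)|$. We set
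$$
D_U(h)=\sum_{b\subseteq U}\omega_b|\nabla_bh|^2,\qquad
\av{h}_L(x)=\frac1{|B_L|}\sum_{z\in B_L}h(x+z),\qquad
[h]_L=|B_L|^{1/2}\,|\av h_L|_2 ,
$$
where $L\ge1$ is an integer, and $D_n=D_{B_n}$. Note that
\begin{equation}\label{semi}
[h]_L^2\le|h|_1\,\sup_x\Big|\sum_{z\in B_L}h(x+z)\Big|\le|h|_1^2 .
\end{equation}
A function $g$ on $\Omega$ is identified with the stationary field $g(x)=g(\theta_x\omega)$. Inside an expectation, a field without argument is evaluated at $0$. The Dirichlet form is $\cE(g)=\frac12\sum_{y\sim0}\E[\omega_{0,y}(g(y)-g(0))^2]$.

Let $P_t$ be the semigroup of the walk, so that $g_t=P_tg$. Its kernel is symmetric and Markov, so it contracts every $\ell^r$ and preserves the sum of a function in $\ell^1$. Since the walk does not explode, bounded solutions of $(1-\L)h=u$ and of $\partial_th=\L h+u$, with $u$ bounded, are given by the resolvent and by Duhamel's formula. The semigroup is self-adjoint on $\ell^2$ and on $L^2(\P)$. By Fatou's lemma, $D_{\Z^d}$ and $\cE$ are at most the quadratic forms of the respective generators. The spectral theorem thus gives, for $\xi\in\ell^2$ and bounded $g$,
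\begin{gather}
D_{\Z^d}(P_t\xi)\le|\xi|_2^2/t,\qquad |\L P_t\xi|_2\le|\xi|_2/t,\label{spec1}\\
\cE(g_t)\le-\tfrac12\partial_t\|g_t\|_2^2\le\|g_{t/2}\|_2^2/t,\qquad \|\L g_t\|_2\le\|g_{t/2}\|_2/t.\label{spec2}
\end{gather}
Finally, if the edges are revealed one at a time, the martingale increment of an admissible $f$ at $e$ is at most $|\nabla f|(e)$ in absolute value. Orthogonality, and the inequalities of Azuma and Young, give for $w\in\ell^1$
\begin{equation}\label{azuma}
\sum_x|\E[f(0)f(x)]|\le\tri f\tri^2,\qquad \Big\|\sum_xw(x)f(x)\Big\|_4\le C\,\tri f\tri\,|w|_2 .
\end{equation}
The constant $C$ may change from line to line. It depends only on $d$ and on the law of the conductances.

\section{From percolation to a Poincar\'e inequality}\label{s:poinc}

Fix $K\ge1$. An edge is \emph{regular} if its conductance lies in $[1/K,K]$, and a path is regular if all its edges are. We take $K$ so large that the probability $q$ of being irregular is below a small constant depending only on $d$. Let $\cC$ be the set of sites whose regular cluster is infinite.

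Two edges \emph{touch} if an endpoint of one is within distance $1$ of an endpoint of the other. A set of edges is \emph{linked} if it is connected for this relation. Let $H_n$ be the event that $B_{10n}$ contains a linked set of $n$ irregular edges, with $H_0=\Omega$. The number of linked sets of $n$ edges in $B_{10n}$ is at most $C_d^n$, with $C_d$ depending only on $d$. Hence, for $q$ small and any set $J$ of at most $2d$ edges,
\begin{equation}\label{peierls}
\P\big[H_n\mid(\omega_b)_{b\in J}\big]\le Ce^{-n}.
\end{equation}
Let $\rho\ge1$ be the least integer such that $H_n$ fails for all $n\ge\rho$. Then $\{\rho=n\}\subseteq H_{n-1}$, and $\P[\rho\ge n]\le Ce^{-n}$.

\begin{lem}\label{l:geom}
Almost surely, the following hold.
\begin{enumerate}
\item If $n\ge\rho$, any two connected subsets of $B_{10n}$ of diameter at least $2n$ are joined by a regular path in $B_{10n}$.
\item Every connected subset of $B_{3\rho}$ of diameter at least $2\rho$ meets $\cC$.
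\item Any two points of $\cC\cap B_{8\rho}$ are joined by a regular path in $B_{10\rho}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (1) fails for $S_1,S_2$. Let $\Pi$ be a minimal set of irregular edges separating them in $B=B_{10n}$. By minimality, $B$ splits into two connected sets $U_1\supseteq S_1$ and $U_2\supseteq S_2$, and $\Pi$ is the set of edges between them.

We show that $\Pi$ is linked, by the argument of \cite{Ti}. Otherwise $\Pi$ is the union of two non-empty parts $\Pi_1,\Pi_2$ that do not touch. A unit square has an even number of edges in $\Pi$ and cannot meet both parts, so it has an even number of edges in $\Pi_1$. Unit squares generate the cycles of $B$ modulo $2$, so the same holds for every cycle. But joining an edge of $\Pi_1$ to an edge of $\Pi_2$ through $U_1$ and $U_2$ gives a cycle with exactly one edge in $\Pi_1$.

Since $H_n$ fails, $\Pi$ has fewer than $n$ edges. It thus lies in a rectangular box $Q\subseteq B$ of diameter less than $2n$. As $d\ge2$, the set $B\setminus Q$ is connected. It meets both $S_1$ and $S_2$ and contains no edge of $\Pi$, which is a contradiction.

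For (2), part (1) joins the set to $\partial B_{10\rho}$ by a regular path. This path has diameter at least $7\rho\ge2(\rho+1)$, so by (1) again its regular cluster reaches $\partial B_{10(\rho+1)}$. Continuing in this way, we see that the cluster is infinite. For (3), apply (1) to regular paths running from the two points to $\partial B_{10\rho}$.
\end{proof}

\begin{prop}[Poincar\'e inequality]\label{p:poinc}
For every $g$ with $\|g\|_\infty\le1$ and every $L\ge1$,
\begin{equation}\label{P1}
\E\big[(g-\av g_L)^2\big]\le CL^2\cE(g)+C\Psi(L^2).
\end{equation}
Moreover, for every $\eps>0$ there exist $A$ and $L_0$ such that for all such $g$ and $L\ge L_0$,
\begin{equation}\label{P2}
\E\big[(g-\av g_L)^2\,;\ p>A/L^2\big]\le CL^2\cE(g)+\eps\,\Psi(L^2),
\end{equation}
where $C$ does not depend on $\eps$.
\end{prop}

\begin{proof}
Let $k=2d+2$ and $D^*=\sum_{n\ge1}n^{-d-2}D_{10n}(g)$, so that $\E[D^*]\le C\cE(g)$. If $x$ and $y$ are joined in $B_{10\rho}$ by a path with conductances at least $\kappa$, the Cauchy--Schwarz inequality gives
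\begin{equation}\label{path}
(g(x)-g(y))^2\le\kappa^{-1}|B_{10\rho}|\,D_{10\rho}(g)\le C\kappa^{-1}\rho^kD^*.
\end{equation}
Let $\hat x$ be the point of $\cC$ nearest to $x$, with ties broken lexicographically, and let $\tilde g(x)=g(\hat x)$. This is a stationary field. (A similar coarsening is used in \cite{AD}. The use of Sobolev's inequality to absorb random weights is as in \cite{ADS}.)

\smallskip
\emph{Step 1. We show that}
\begin{equation}\label{bulk}
\E\big[(\tilde g-\av{\tilde g}_L)^2\big]\le CL^2\cE(g)+CL^{-2d}.
\end{equation}
Let $O=\inf_{c\in\R}\av{(\tilde g-c)^2}_{2L}(0)$, which is at most $1$. For $z\in B_L$, stationarity gives
$$
\E[(\tilde g(0)-\tilde g(z))^2]=\E\Big[\frac1{|B_L|}\sum_{x\in B_L}(\tilde g(x)-\tilde g(x+z))^2\Big]\le C\,\E[O].
$$
By Jensen's inequality, it suffices to bound $\E[O]$.

By Lemma~\ref{l:geom}(2), $\hat0\in B_{2\rho}$, and so $\hat y\in B_{2\rho+2}$ for $y\sim0$. Lemma~\ref{l:geom}(3) and \eqref{path} then give $(\tilde g(y)-\tilde g(0))^2\le C\rho^kD^*$. Let $r=2d/(d+2)$. The Sobolev--Poincar\'e inequality on the box $B_{2L}$, followed by H\"older's inequality, yields
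$$
O\le CL^2\Big(\frac1{|B_{2L}|}\sum_{b\subseteq B_{2L}}|\nabla_b\tilde g|^r\Big)^{2/r}
\le CL^2\,\av{\rho^{kd/2}}_{2L}^{2/d}\ \av{D^*}_{2L}.
$$
Now $\rho^{kd/2}\le\sum_{n\ge0}(n+1)^{kd/2}\1_{H_n}$, and $H_n$ depends only on the edges in $B_{10n}$. Expand the fourth moment of $\av{\1_{H_n}}_{2L}-\P[H_n]$. A quadruple of sites contributes only if each of them is within distance $20n$ of another one. There are at most $Cn^{2d}L^{2d}$ such quadruples, and each expectation is at most $2\P[H_n]$ in absolute value. Hence
$$
\big\|\av{\1_{H_n}}_{2L}-\P[H_n]\big\|_4\le C(n/L)^{d/2}e^{-n/4}.
$$
Summing over $n$ and using Markov's inequality, we find that $\av{\rho^{kd/2}}_{2L}\le C$ outside an event of probability at most $CL^{-2d}$. On that event we use $O\le1$, and \eqref{bulk} follows.

\smallskip
\emph{Step 2. Proof of \eqref{P1}.}
Let $T_n$ be the event that no path with conductances larger than $n^k/L^2$ joins $0$ to $\partial B_{2n}$. These events increase with $n$. Let $T=T_\rho\cup\{\rho^k>L^2\}$.

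Off $T$, a path in $B_{2\rho}$ with conductances larger than $\rho^k/L^2$ joins $0$ to $\partial B_{2\rho}$. It meets $\cC$ by Lemma~\ref{l:geom}(2), and from there a regular path in $B_{10\rho}$ leads to $\hat0$. We may therefore use \eqref{path} with $\kappa=\rho^k/(KL^2)$. This gives $|g-\tilde g|\le CL\sqrt{D^*}+2\cdot\1_T$. Together with \eqref{bulk}, we obtain
\begin{equation}\label{dec}
|g-\av g_L|\le R+2\cdot\1_T+2\av{\1_T}_L,\qquad\text{where }\ \E[R^2]\le CL^2\cE(g)+CL^{-2d}.
\end{equation}

On $T_n$, each of the $2d$ half-axes has an edge of conductance at most $n^k/L^2$ among its first $2n$ edges. A union bound over these edges, with \eqref{Psi} and \eqref{peierls}, gives
$$
\P[T_n]\le Cn^{2d+kd/2}\,\Psi(L^2),\qquad \P[T_n,\ \rho=n]\le Cn^{2d+kd/2}e^{-n}\,\Psi(L^2).
$$
Consequently, for every $N\ge1$,
\begin{equation}\label{tail}
\P[T\setminus T_N]\le Ce^{-N/2}\Psi(L^2)+CL^{-2d}.
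\end{equation}
Recall that $\Psi(L^2)\ge L^{-d}$. Taking $N=1$ shows that $\P[T]\le C\Psi(L^2)$, and \eqref{P1} follows from \eqref{dec}.

\smallskip
\emph{Step 3. Proof of \eqref{P2}.}
Fix $N$ large in terms of $\eps$, and let $A=2dN^k$. By \eqref{dec} and \eqref{tail}, it is enough to check that $\E[\av{\1_{T_N}}_L^2]$ and $\P[T_N,\ p>A/L^2]$ are $o(\Psi(L^2))$ as $L\to\infty$.

Since $T_N$ depends only on the edges in $B_{2N}$, the first quantity is at most $\P[T_N]^2+C(N/L)^d\,\P[T_N]$. This is $o(\Psi(L^2))$ because $\Psi\to0$. On the event $\{T_N,\ p>A/L^2\}$, consider the cluster of $0$ formed by the conductances larger than $N^k/L^2$. It lies in $B_{2N-1}$ and has at least two points, so at least $2d+1$ edges leave it. The probability is thus at most a constant depending on $N$ times $\Phi(N^k/L^2)^{2d+1}$. This is $o(\Psi(L^2))$ by \eqref{Psi}.
\end{proof}

\section{Currents and dipoles}\label{s:local}

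Fix an edge $e=\{0,y\}$. We write $\nabla_eh=h(0)-h(y)$, and we let $\nu=\1_{\{0\}}-\1_{\{y\}}$ be the dipole at $e$. Let $\kappa=\kappa(\omega)$ be the largest number in $(0,1/K]$ such that $0$ and $y$ are joined in $B_{10\rho}$ by a path with conductances at least $\kappa$. Primed quantities refer to a second environment $\omega'$.

The first lemma bounds the current through $e$, whatever the size of $\omega_e$.

\begin{lem}\label{l:current}
For almost every $\omega'$, every $\omega$ that agrees with $\omega'$ off $e$, and every $h:\Z^d\to\R$,
$$
\omega_e|\nabla_eh|\le\sum_{x\in B_{10\rho'}}|\L h(x)|+K\sqrt{\kappa'}\sum_{b\subseteq B_{10\rho'}}\sqrt{\omega_b\wedge K}\ |\nabla_bh| .
$$
\end{lem}

\begin{proof}
We first find a set $S\subseteq B_{2\rho'}$ that contains an endpoint of $e$, and such that every edge $b$ leaving $S$ has $\omega'_b\le K^2\kappa'$.

If $\kappa'<1/K$, consider the clusters of $0$ and $y$ formed in $B_{10\rho'}$ by the edges with $\omega'_b>\kappa'$. They are distinct by the definition of $\kappa'$, and no regular path of $\omega'$ joins them in this box. By Lemma~\ref{l:geom}(1), one of them has diameter less than $2\rho'$, and we call it $S$. If $\kappa'=1/K$, let $S$ be the cluster of $0$ formed by the edges with $\omega_b'>K$. It lies in $B_{\rho'}$, since $H_{\rho'}$ fails for $\omega'$.

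In both cases $K^2\kappa'\le K$. So every edge $b\ne e$ leaving $S$ satisfies $\omega_b\le K\sqrt{\kappa'}\sqrt{\omega_b\wedge K}$.

Write $e=\{x,x'\}$ with $x\in S$. We may assume $\nabla_eh\neq0$ and, changing the sign of $h$ if needed, $h(x)>h(x')$. With $S^+=\{z\in S:h(z)\ge h(x)\}$, we have
$$
-\sum_{z\in S^+}\L h(z)=\sum_{z\in S^+,\ z'\notin S^+,\ z'\sim z}\omega_{z,z'}(h(z)-h(z')).
$$
On the right, the edge $e$ contributes $\omega_e|\nabla_eh|$. The terms with $z'\in S$ are non-negative. All the remaining terms come from edges $b\ne e$ leaving $S$. The lemma follows.
\end{proof}

By \eqref{semi}, we always have $[P_r\nu]_L\le2$. This bound will suffice for $d\ge3$. In the plane we need to improve it. The improvement degenerates when $\kappa$ is small, but this is compensated by the factor $\sqrt{\kappa'}$ in Lemma~\ref{l:current}.

\begin{lem}\label{l:dipole}
Let $d=2$. There exist $\alpha>0$ and events $\Omega_t$, $t\ge1$, such that $\P[\Omega_t^c]\le C\exp(-t^{1/16}/C)$, and such that on $\Omega_t$, for all $1\le L\le\sqrt t$ and $r>0$,
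$$
\sqrt\kappa\ [P_r\nu]_L\le C\rho\ t^{-\alpha}\sqrt{t/r}.
$$
\end{lem}

\begin{proof}
By duality, $[P_r\nu]_L$ is the supremum of $|\nabla_eh|$ over the functions $h=P_r\xi$, where $\xi=|B_L|^{1/2}\av\zeta_L$ and $|\zeta|_2\le1$. Here $|\xi|_\infty\le1$ and $|\xi|_2^2\le9t$. By \eqref{spec1},
\begin{equation}\label{h}
|h|_\infty\le1,\qquad D_{\Z^2}(h)\le9t/r,\qquad |\L h|_\infty\le3\sqrt t/r .
\end{equation}
As in \eqref{path}, $\kappa|\nabla_eh|^2\le C\rho^2D_{10\rho}(h)$. It therefore suffices to prove that $D_{10\rho}(h)\le Ct^{1-2\alpha}/r$ on a suitable event.

\smallskip
\emph{Step 1. Disjoint circuits.}
A site is \emph{good} if its four edges are regular. A $*$-path is a path that may also make diagonal steps. For even $n$, a \emph{crossing} is a $*$-path in the annulus $B_{2n}\setminus B_n$ from $\partial B_{n+1}$ to $\partial B_{2n}$. Let $F_n$ be the event that every crossing visits at least $n/2$ distinct good sites.

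If $F_n$ fails, some self-avoiding $*$-path of $n$ sites starting on $\partial B_{n+1}$ has at least $n/2$ bad sites. At least $n/4$ of them have the same parity, and sites of the same parity are good or bad independently. So $\P[F_n^c]\le Cn\,8^n2^n(4q)^{n/4}\le Ce^{-n}$ for $q$ small.

Let $\tau(x)$ be the least number of good sites on a $*$-path in the annulus from $\partial B_{n+1}$ to $x$. Along a crossing, $\tau$ increases by at most one at each step, and only on entering a good site. On $F_n$, each of the disjoint sets $\{x\text{ good}:\tau(x)=i\}$, $1\le i\le n/2$, therefore meets every crossing. By the planar duality between paths and $*$-paths \cite[Chapter 2]{Ke}, each of these sets contains a nearest-neighbour circuit surrounding $B_n$.

\smallskip
\emph{Step 2. Hole filling.}
We work on $F_n$. Let $w(x)=\sum_{b\ni x}|\nabla_bh|$. By the Cauchy--Schwarz inequality, the sum of $w$ over the good sites of the annulus is at most $Cn(D_{4n}(h)-D_n(h))^{1/2}$. Hence one of the $n/2$ disjoint circuits, say $\Lambda$, satisfies
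$$
W:=\sum_{x\in\Lambda}w(x)\le C\,(D_{4n}(h)-D_n(h))^{1/2}.
$$
Let $c$ be the value of $h$ at a point of $\Lambda$, so that $|h-c|\le W$ on $\Lambda$. Let $U$ be the set of sites on or inside $\Lambda$. Summation by parts gives
$$
D_U(h)=-\sum_{x\in U}(h(x)-c)\,\L h(x)+\sum_{x\in U,\ z\notin U,\ z\sim x}(h(x)-c)\,\omega_{x,z}(h(z)-h(x)).
$$
In the last sum, $x$ belongs to $\Lambda$ and is therefore good. Since $B_n\subseteq U\subseteq B_{2n}$, we get from \eqref{h} that $D_n(h)\le Cn^2\sqrt t/r+KW^2$. Inserting the bound on $W$ and rearranging, we find a constant $\vartheta<1$ such that
\begin{equation}\label{hole}
D_n(h)\le\vartheta\,D_{4n}(h)+Cn^2\sqrt t/r .
\end{equation}

Let $J$ be the largest integer with $4^J\le t^{1/16}$. Let $\Omega_t$ be the event that $10\rho\le4^J$ and that $F_{4^j}$ holds for $J\le j<2J$. Its complement satisfies the stated probability bound. On $\Omega_t$, iterating \eqref{hole} gives
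$$
D_{10\rho}(h)\le9\,\vartheta^J\,t/r+C\,t^{3/4}/r\le Ct^{1-2\alpha}/r
$$
for some $\alpha>0$.
\end{proof}

\section{A resampling method}\label{s:resample}

From now on, $f$ is admissible, and by homogeneity we assume $\rN(f)\le1$. To avoid difficulties at short times, we work with
$$
g=(1-\L)^{-1}f=\int_0^\infty e^{-s}f_s\,ds .
$$
It is centred, and for all $s\ge0$,
\begin{equation}\label{g}
|g_s|\le1,\qquad \L g_s=g_s-f_s,\qquad|\L g_s|\le2 .
\end{equation}
Let
$$
V(s)=\E[g_s^2],\qquad m(t)=1+\sup_{s\le t}s^{d/2}V(s).
$$
The quantity $m(t)$ is finite, and our goal is to bound it by $CM(t)$.

Let $e$ be one of the $d$ edges joining $0$ to a vector of the canonical basis. Let $\omega'$ be obtained from $\omega$ by replacing $\omega_e$ with an independent copy. For a stationary field $\phi$, write $\phi'(x)=\phi(\theta_x\omega')$. For $\phi\in L^2(\P)$, the Efron--Stein inequality bounds the variance of $\phi$ by half the sum, over all edges, of the mean square change in $\phi$ when that edge is resampled. By stationarity, this bound equals $\frac12\sum_e\E[|\phi-\phi'|_2^2]$, where the sum runs over the $d$ edges above. We apply this to $\av\phi_L$ and use that $(\omega,\omega')$ is exchangeable. For centred $\phi$, we get
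\begin{equation}\label{ES}
|B_L|\ \E\big[\av\phi_L^2\big]\le\sum_e\E\big[\,[\phi-\phi']_L^2\ ;\ \omega'_e<\omega_e\big].
\end{equation}

Let $v_s=g_s-g_s'$. Since $(\L-\L')h=-(\omega_e-\omega_e')(\nabla_eh)\,\nu$, we have
\begin{align*}
v_0&=(1-\L')^{-1}\big(f-f'-(\omega_e-\omega'_e)(\nabla_eg)\,\nu\big),\\
v_t&=P'_tv_0-\int_0^t(\omega_e-\omega'_e)(\nabla_eg_s)\,P'_{t-s}\nu\ ds .
\end{align*}
On the event $\{\omega_e'<\omega_e\}$, the quantity $(\omega_e-\omega_e')|\nabla_eg_s|$ is at most the current $j_s=\omega_e|\nabla_eg_s|$. Lemma~\ref{l:current} gives $j_s\le Y_s+K\sqrt{\kappa'}Z_s$, where
$$
Y_s=\sum_{x\in B_{10\rho'}}|\L g_s(x)|,\qquad Z_s=\sum_{b\subseteq B_{10\rho'}}\sqrt{\omega_b\wedge K}\ |\nabla_bg_s| .
$$
By \eqref{g}, each of $Y_s$, $Z_s$ and $j_s$ is at most $C\rho'^{\,d}$. Moreover $|f-f'|_1\le\tri f\tri\le1$. On $\{\omega'_e<\omega_e\}$, we therefore have
\begin{equation}\label{duh}
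|v_0|_1\le C\rho'^{\,d},\qquad \sum_xv_0(x)=\sum_x(f-f')(x),\qquad [v_t-P'_tv_0]_L\le\int_0^tI_s\,ds,
\end{equation}
where $I_s=j_s\,[P'_{t-s}\nu]_L$ also depends on $t$ and $L$.

The point of the next estimate is that $m(t)$ appears with a power smaller than $1/2$.

\begin{prop}\label{p:duh}
There exists $\delta\in(0,1)$ such that for all $t\ge1$, $1\le L\le\sqrt t$ and $0\le s_0\le t$,
$$
\int_{s_0}^t\|I_s\|_2\,ds\le C\,m(t)^{(1-\delta)/2}\,(1+s_0)^{-\delta}.
$$
\end{prop}

\begin{proof}
Take $\delta=1/20$ if $d\ge3$, and $\delta=\min(1/20,\alpha/4)$ if $d=2$. Let $\mu=m(t)^{(1-\delta)/2}$ and $a(s)=\mu\,(1+s)^{-(1-\delta)d/4}$. For $s\le t$,
$$
V(s/2)\le C\min\big(1,\ m(t)(1+s)^{-d/2}\big)\le Ca(s)^2 .
$$
We use \eqref{spec2} for $s\ge1$ and \eqref{g} for $s\le1$. For every site $x$ and edge $b$, this gives
$$
\|\L g_s(x)\|_2\le\frac{Ca(s)}{1+s},\qquad\big\|\sqrt{\omega_b\wedge K}\,|\nabla_bg_s|\big\|_2\le\frac{Ca(s)}{\sqrt{1+s}} .
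$$
On the event $\{\rho'\le(1+s)^{\delta/(d+1)}\}$, we sum these bounds over a deterministic box. On its complement we use $Y_s+\rho'Z_s\le C\rho'^{\,d+1}$. Since $\rho'$ has an exponential tail, the contribution of the complement decays faster than any power of $s$. As $\mu\ge1$, we obtain
\begin{equation}\label{YZ}
\|Y_s\|_2\le Ca(s)(1+s)^{\delta-1},\qquad\|\rho'Z_s\|_2\le Ca(s)(1+s)^{\delta-1/2}.
\end{equation}

If $d\ge3$, we use $I_s\le2j_s$. Then $\|I_s\|_2\le C\mu(1+s)^{-5/4+7\delta/4}\le C\mu(1+s)^{-1-\delta}$, and the claim follows.

If $d=2$, we apply Lemma~\ref{l:dipole} to $\omega'$ and get
$$
I_s\le2Y_s+C\rho'Z_s\,t^{-\alpha}\sqrt{\frac t{t-s}}+C\rho'^{\,2}\,\1_{\{\omega'\notin\Omega_t\}} .
$$
By \eqref{YZ},
$$
\|I_s\|_2\le C\mu\Big((1+s)^{-3/2+3\delta/2}+(1+s)^{-1+3\delta/2}\,t^{-\alpha}\sqrt{\frac t{t-s}}+t^{-2}\Big).
$$
Up to a constant, the integrals of these three terms over $[s_0,t]$ are at most $(1+s_0)^{-1/2+3\delta/2}$, $t^{3\delta/2-\alpha}$ and $t^{-1}$. Each of these is at most $C(1+s_0)^{-\delta}$.
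\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
By \eqref{semi} and \eqref{duh}, $[P_t'v_0]_L\le C\rho'^{\,d}$ on $\{\omega'_e<\omega_e\}$. Hence \eqref{ES}, \eqref{duh} and Proposition~\ref{p:duh} give, for $1\le L\le\sqrt t$,
$$
\E\big[\av{g_t}_L^2\big]\le CL^{-d}\,m(t)^{1-\delta}.
$$
Combining this with \eqref{P1} and \eqref{spec2}, we find a constant $C_1$ such that
$$
V(t)\le-C_1L^2\,V'(t)+C\Psi(L^2)+CL^{-d}\,m(t)^{1-\delta}.
$$
Fix $c\in(0,1]$ with $C_1c^2\le1/d$. For $t\ge t_0:=c^{-2}$, take $L=\lfloor c\sqrt t\rfloor$. Since $V'\le0$, and by \eqref{Psi},
$$
V(t)+\frac td\,V'(t)\le Ct^{-d/2}\big(M(t)+m(t)^{1-\delta}\big).
$$
In other words, $\partial_t(t^dV(t))\le Ct^{d/2-1}(M(t)+m(t)^{1-\delta})$. Both $M$ and $m$ are non-decreasing. Integrating from $t_0$, and using $V\le1$ before that time, we get
$$
m(t)\le C\big(M(t)+m(t)^{1-\delta}\big)\qquad\text{for all }t>0 .
$$
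Since $m(t)$ is finite and $M(t)\ge1$, Young's inequality yields
\begin{equation}\label{mM}
m(t)\le CM(t),\qquad\text{and so}\qquad V(t)\le C\Psi(t).
\end{equation}
Finally, by \eqref{g}, \eqref{spec2} and \eqref{Psi},
\begin{equation}\label{fg}
\|f_t-g_t\|_2^2\le Ct^{-2}\,\Psi(t).
\end{equation}
This proves the theorem for $t\ge1$. For $t\le1$ it is clear, because $\Psi(t)\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sharp}]
The upper bound in (1) and the ``if'' part of (2) follow from Theorem~\ref{t:bound}. For the lower bound we use a one-site trap, as in \cite[Section 1]{GM}. Choose $a>0$ with $\Phi(a)\le1/2$, and let $f=\1_{\{\omega_e\le a\}}-\Phi(a)$ for an edge $e$ containing $0$.

Let $s\ge1/a$, and suppose that the $2d$ conductances at the origin are at most $1/s$. The walk then stays at $0$ up to time $s/(8d)$ with probability at least $e^{-1/4}\ge3/4$. Hence $f_{s/(8d)}\ge1/4$ on this event, and
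$$
\E[f_{s/(8d)}^2]\ge\Phi(1/s)^{2d}/16 .
$$
This gives the lower bound in (1) and the ``only if'' part of (2).
\end{proof}

\section{The leading terms}\label{s:exp}

We keep the notation of the previous section. Note that $\bar f_t=G_t*f$ as fields. By \eqref{azuma}, $\|\bar f_t\|_4\le Ct^{-d/4}$ for $t\ge1$. We first compare $g_t$ and $\bar f_t$ after averaging.

\begin{lem}\label{l:avg}
Fix $\eta\in(0,1]$, and let $L=\lfloor\eta\sqrt t\rfloor$. Then $\E[\av{g_t-\bar f_t}_L^2]=o(\Psi(t))$ as $t\to\infty$.
\end{lem}

\begin{proof}
By stationarity, the invariance principle holds almost surely for every starting point $x$. Weak convergence to a Gaussian law is uniform over boxes. So \eqref{semi} shows that $[P_{t-s}\1_{\{x\}}-G_t]_L\to0$ almost surely, for all fixed $x$ and $s$. Similarly, $[G_t(\cdot-x)-G_t]_L\to0$. By linearity and \eqref{semi}, almost surely, for all $u\in\ell^1$ and $s\ge0$,
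$$
\Big[P_{t-s}u-\Big(\sum_xu(x)\Big)G_t\Big]_L\to0,\qquad\Big[G_t*u-\Big(\sum_xu(x)\Big)G_t\Big]_L\to0 .
$$
We apply this in the environment $\omega'$. Since $\nu$ has sum zero, $I_s\to0$ for each fixed $s$. By the equality of sums in \eqref{duh}, $[P'_tv_0-G_t*(f-f')]_L\to0$ on $\{\omega'_e<\omega_e\}$. Both quantities are at most $C\rho'^{\,d}$, so they also converge in $L^2$. By dominated convergence, $\int_0^{s_0}\|I_s\|_2\,ds\to0$ for every fixed $s_0$.

Now apply \eqref{ES} to $\phi=g_t-\bar f_t$, and use \eqref{duh}, Proposition~\ref{p:duh} and \eqref{mM}. We get
$$
|B_L|^{1/2}\,\|\av{g_t-\bar f_t}_L\|_2\le o(1)+CM(t)^{1/2}(1+s_0)^{-\delta}.
$$
Since $M\ge1$ and $s_0$ is arbitrary, the lemma follows.
\end{proof}

Next we remove the averaging, away from one-site traps.

\begin{lem}\label{l:notrap}
We have
$$
\lim_{A\to\infty}\ \limsup_{t\to\infty}\ \Psi(t)^{-1}\,\E\big[(f_t-\bar f_t)^2\,;\ p>A/t\big]=0 .
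$$
\end{lem}

\begin{proof}
With $\eta$ and $L$ as in Lemma~\ref{l:avg}, write
$$
f_t-\bar f_t=(f_t-g_t)+\av{g_t-\bar f_t}_L+(\av{\bar f_t}_L-\bar f_t)+(g_t-\av{g_t}_L).
$$
The first two terms have second moment $o(\Psi(t))$, by \eqref{fg} and Lemma~\ref{l:avg}. By \eqref{azuma}, the third has second moment at most $C|\av{G_t}_L-G_t|_2^2\le C\eta^2t^{-d/2}$.

For the last term, we apply \eqref{P2} to $g_t$ with $\eps=\eta^{d+2}$. By \eqref{spec2} and \eqref{mM}, $L^2\cE(g_t)\le C\eta^2\Psi(t)$. By \eqref{Psi}, $\Psi(L^2)\le C\eta^{-d}\Psi(t)$. For $A$ large in terms of $\eta$, the upper limit in the statement is therefore at most $C\eta^2$. Since $\eta$ is arbitrary, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
Let $A\ge1$ be an integer and $E=\{p\le A/t\}$. By \eqref{Psi},
\begin{equation}\label{E}
\P[E]\le A^{d/2}\Psi(t),\qquad \E[e^{-2tp};E^c]\le\Psi(t)\sum_{n\ge A}e^{-2n}(n+1)^{d/2}.
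\end{equation}
In view of Lemma~\ref{l:notrap}, the contribution of $E^c$ to \eqref{exp1}, divided by $\Psi(t)$, vanishes when $t\to\infty$ and then $A\to\infty$. It remains to show that for fixed $A$, the contribution of $E$ is $o(\Psi(t))$.

Since $\P[E]\to0$, the fourth moment bound on $\bar f_t$ gives, for fixed $r\in(0,1]$ and $y\in\Z^d$,
\begin{equation}\label{ui}
\|\bar f_{rt}(y)\1_E\|_2\le C(rt)^{-d/4}\,\P[E]^{1/4}=o(\Psi(t)^{1/2}).
\end{equation}
With $r=1$ and $y=0$, this disposes of $\bar f_t$ on $E$. Conditioning on the first jump of the walk, we have
$$
f_t-e^{-tp}f=\int_0^te^{-(t-s)p}\sum_{y\sim0}\omega_{0,y}\,f_s(y)\,ds .
$$
Consequently,
$$
\|(f_t-e^{-tp}f)\1_E\|_2\le A\sum_{y\sim0}\int_0^1\|f_{rt}(y)\1_E\|_2\,dr .
$$
The integrand is at most $A^{d/4}\Psi(t)^{1/2}$ by \eqref{E}. By dominated convergence, it suffices to show that it is $o(\Psi(t)^{1/2})$ for each fixed $r\in(0,1]$. For any $A'$, stationarity gives
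$$
\|f_{rt}(y)\1_E\|_2\le\P\Big[E,\ p_\omega(y)\le\frac{A'}{rt}\Big]^{1/2}+\big\|(f_{rt}-\bar f_{rt})\1_{\{p>A'/(rt)\}}\big\|_2+\|\bar f_{rt}(y)\1_E\|_2 .
$$
The event in the first term forces $4d-1>2d$ conductances to be $O(1/t)$. By \eqref{Psi}, this term is $o(\Psi(t)^{1/2})$. So is the third term, by \eqref{ui}. For the second term we use Lemma~\ref{l:notrap} and $\Psi(rt)\le r^{-d/2}\Psi(t)$, and let $A'\to\infty$. This proves \eqref{exp1}.

We turn to \eqref{exp2}. Both $\bar f_t$ and $e^{-tp}f$ have second moment $O(\Psi(t))$. Their scalar product satisfies
$$
|\E[\bar f_t\,e^{-tp}f]|\le\|\bar f_t\1_E\|_2\,\P[E]^{1/2}+\|\bar f_t\|_2\,\|e^{-tp}\1_{E^c}\|_2 .
$$
By \eqref{E} and \eqref{ui}, letting $t\to\infty$ and then $A\to\infty$, this is $o(\Psi(t))$. Moreover,
$$
\E[\bar f_t^2]=\sum_z\E[f(0)f(z)]\ \sum_xG_t(x)G_t(x+z).
$$
Multiplied by $t^{d/2}$, the inner sum is bounded uniformly in $z$ and $t\ge1$, and it tends to $(4\pi\sigma^2)^{-d/2}$. The covariances are summable by \eqref{azuma}, so \eqref{exp2} follows.

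Finally, suppose that $\Phi(\eps)=o(\eps^{1/4})$. Then $M$ is bounded, and
$$
\E[e^{-2tp}]=\Big(\int_0^\infty e^{-u}\,\Phi(u/(2t))\,du\Big)^{2d}=o(t^{-d/2}),
$$
which gives the last assertion.
\end{proof}

\end{document}
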